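\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,ytableau,hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rw}{\mathsf{row}}
\newcommand{\cl}{\mathsf{col}}
\newcommand{\row}{\mathfrak{row}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\PRS}{P_{\mathsf{RS}}}
\newcommand{\QRS}{Q_{\mathsf{RS}}}
\newcommand{\PrB}{P_{\mathsf{rB}}}
\newcommand{\PcB}{P_{\mathsf{cB}}}
\newcommand{\fromrB}{\xleftarrow{\mathsf{rB}}}
\newcommand{\fromcB}{\xleftarrow{\mathsf{cB}}}
\ytableausetup{boxsize=.4cm,aligntableaux=center}
\newcommand{\ytab}[1]{\begin{ytableau}#1\end{ytableau}}

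\begin{document}
\title{Dominoes and the molecules of the Gelfand $S_n$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg and Zhang proved that the molecules of the two Gelfand $S_n$-graphs are
classified by the shapes that arise from row and column Beissinger insertion.
The column half of their proof depends on a long analysis of bumping paths.
We give a short proof of the whole theorem. On fixed-point-free involutions,
every step of column Beissinger insertion adds a horizontal domino, so only the
rows of the entries need to be tracked. After an induction on the last cycle
inserted, what is left to check fits in a table with three lines.
\end{abstract}

\section{Introduction}

The \emph{Robinson--Schensted (RS) correspondence} attaches to a permutation $w$
two standard tableaux $\PRS(w)$ and $\QRS(w)$, the first of which is built by
repeated \emph{Schensted insertion} $T\leftarrow a$ \cite{Schensted}.
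For an involution these tableaux coincide, and Beissinger \cite{Beissinger} showed
how to build the common tableau one cycle at a time. To insert a cycle $(a,b)$
with $a<b$, one computes $T\leftarrow a$ and appends $b$ to the row after the one
that gained a box. Marberg and Zhang \cite{MZ2} introduced a variant in which $b$
is appended to the column after the one that gained a box. The two operations are
called \emph{row} and \emph{column Beissinger insertion}. For example,
\[
\ytab{1&3\\4&5}\fromrB(2,6)=\ytab{1&2\\3&5\\4\\6}
\qquad\text{and}\qquad
\ytab{1&3\\4&5}\fromcB(2,6)=\ytab{1&2\\3&5\\4&6}\,.
\]

These algorithms answer a question about \emph{$W$-graphs}, the weighted directed
graphs that Kazhdan and Lusztig \cite{KL} used to encode representations of
Iwahori--Hecke algebras. The \emph{cells} of a $W$-graph are its strongly connected
components. Its \emph{molecules} are the components that remain when one keeps
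only the edges running in both directions. In \cite{MZ1}, Marberg and Zhang
constructed two \emph{Gelfand $S_n$-graphs} $\Gamma^\rw$ and $\Gamma^\cl$, each of
which affords every irreducible representation exactly once. Their vertices are
certain fixed-point-free involutions in $S_{2n}$. The main result of \cite{MZ2}
is the following.

\begin{theorem*}[Marberg--Zhang]
Two vertices of $\Gamma^\rw$ lie in the same molecule if and only if their row
Beissinger tableaux have the same shape once all entries greater than $n$ are
deleted. The same is true of $\Gamma^\cl$ and column Beissinger tableaux.
\end{theorem*}

The difficulty lies in the column case. There one must show that the dual
equivalence operator $D_i$, which rearranges the entries $i-1,i,i+1$ of a tableau,
corresponds to conjugating an involution by a simple transposition. This is
\cite[Thm.~2.13]{MZ2}, whose proof occupies an appendix and follows bumping paths
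through some twenty configurations of cycles. Zhang \cite{Zhang} has since used
canonical bases of quantum group modules to show that every molecule of these
graphs is a cell, quoting the classification of molecules from \cite{MZ2}.

Our proof of the theorem replaces that appendix by two observations.
\begin{itemize}
\item An induction on the last cycle inserted handles, in one step, every
configuration in which some cycle involves a number greater than $i+1$.
\item Since the vertices have no fixed points, each step of column Beissinger
insertion adds a horizontal domino. As a result, the rows occupied by the three
largest entries depend only on the rows where their partners land, and not on the
rest of the tableau. One can then list all the possibilities.
\end{itemize}
We assume the classical properties of the RS correspondence, Beissinger's theorem,
and the construction of the two graphs in \cite{MZ1}. No result of \cite{MZ2} is used.

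Several ingredients nevertheless come from \cite{MZ2}. The order $\prec^\cl$ below
repackages the statistic $\mathfrak e$ in \cite[Thm.~2.13]{MZ2}, and
Lemma~\ref{order-lem} corresponds to \cite[Lems.~A.1 and A.4]{MZ2}. The easy half of
our inductive step is \cite[Lem.~A.3]{MZ2}. Our treatment of row insertion is a
shortened form of the one in \cite[\S2.2]{MZ2}, where the row result is traced to
Post \cite{Post}, and Lemma~\ref{bij-lem} uses the tableau completions of
\cite[\S3.4]{MZ2}. Insertion bijections onto tableaux with even rows or even columns
go back to Knuth \cite{Knuth} and Burge \cite{Burge}; see \cite{SA} for an account
using growth diagrams. The new part of this article is the proof of
Theorem~\ref{col-thm}.

Section~\ref{ins-sect} establishes what we need about the insertion algorithms.
Section~\ref{mol-sect} recalls the two graphs, finds their bidirected edges, and
deduces the theorem, which appears in a more precise form as Theorem~\ref{main-thm}.

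\section{Insertion algorithms}\label{ins-sect}

Write $[n]=\{1,\dots,n\}$ and $s_j=(j,j+1)$. All words and tableaux have distinct
integer entries. Tableaux increase along rows and down columns, with row $1$ at the
top. A tableau with entries $1,\dots,n$ is \emph{standard}.

\subsection{Schensted insertion}

To form $T\leftarrow a$, place $a$ in the first row of $T$, where it either replaces
(\emph{bumps}) the least larger entry or, failing that, goes at the end. A bumped
entry is placed in the next row in the same way. The process ends by creating a
\emph{new box}, and it can be reversed if that box is known. Inserting the letters
of a word $w$ into the empty tableau gives $\PRS(w)$, and $\QRS(w)$ has the entry $j$
in the box created at step $j$.

The \emph{reading word} $\row(T)$ lists the rows of $T$ from bottom to top, each from
left to right. A \emph{descent} of a standard tableau is an entry $j$ such that $j+1$
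lies in a lower row than $j$, or equivalently precedes $j$ in the reading word. If
$j$ is not a descent, then $j+1$ lies in a column strictly to the right of $j$.

Let $w$ be a word containing $i-1$, $i$, and $i+1$. If $i$ occurs between the other
two, set $D_i(w)=w$. Otherwise, form $D_i(w)$ by exchanging the first and last of
these three letters to occur. The \emph{dual equivalence operator} $D_i$ acts on a
tableau by making the same exchange as in its reading word. It is a shape-preserving
involution, and it moves a standard tableau precisely when exactly one of $i-1$ and
$i$ is a descent. The following facts are classical; see \cite{Haiman,Knuth,Sagan}.

\begin{theorem}\label{rs-thm}
Let $T$ be a tableau and let $w$ be a word.
\begin{enumerate}
\item[(a)] One has $T\leftarrow a=\PRS(\row(T)\,a)$. A permutation $w$ is determined by
the pair $\PRS(w)$, $\QRS(w)$, and satisfies $\PRS(w^{-1})=\QRS(w)$.
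\item[(b)] Two letters of $w$ with no letter of intermediate value occur in the same
order in $w$ and in $\row(\PRS(w))$. Also, $j$ is a descent of $\QRS(w)$ if and only
if $w_j>w_{j+1}$.
\item[(c)] If $w$ contains $i-1,i,i+1$ then $\PRS(D_i(w))=D_i(\PRS(w))$.
\item[(d)] Suppose $w_{j-1}w_jw_{j+1}$ is not monotone, and $w'$ is obtained by
exchanging the largest and smallest of these letters (a \emph{Knuth move}).
Then $\PRS(w')=\PRS(w)$ and $\QRS(w')=D_j(\QRS(w))$.
\item[(e)] Any two standard tableaux of the same shape are connected by the
operators $D_i$.
\end{enumerate}
\end{theorem}

The order of $i-1,i,i+1$ in $\row(T)$ is determined by the triple of rows containing
them. Thus $D_i$ acts on these triples, by a rule that does not depend on $i$ or $T$.
Directly from the definition, the nontrivial orbits on triples with a repeated entry are
\begin{equation}\label{orbit-eq}
(r,r,t)\leftrightarrow(r,t,r)\ \text{ for }t>r
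\qquad\text{and}\qquad
(t,r,r)\leftrightarrow(r,t,r)\ \text{ for }t<r.
\end{equation}

\subsection{Matchings}

A \emph{matching} on a finite set $X\subset\ZZ$ is an involution $y$ of $X$ without
fixed points. We call $y(u)$ the \emph{partner} of $u$. The \emph{last cycle} of $y$
is the cycle $(a,b)$ with $b=\max X$, and $y^-$ denotes the restriction of $y$ to
$X\setminus\{a,b\}$.

\begin{definition}[\cite{Beissinger,MZ2}]
Both $\PrB$ and $\PcB$ send the empty matching to the empty tableau. Suppose $y$ has
last cycle $(a,b)$. Form $\PrB(y)$ from $\PrB(y^-)\leftarrow a$ by appending $b$ to row
$r+1$, where the new box is in row $r$. Form $\PcB(y)$ from $\PcB(y^-)\leftarrow a$ by
appending $b$ to column $c+1$, where the new box is in column $c$.
\end{definition}

\begin{lemma}\label{domino-lem}
Every row of $\PcB(y)$ has even length, and $b$ lies immediately to the right of the
new box. Every column of $\PrB(y)$ has even length, and $b$ lies immediately below
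the new box.
\end{lemma}

\begin{proof}
By induction $\PcB(y^-)$ has even rows. If the new box is $(r,c)$, then $c$ is odd.
The rows above row $r$ have length at least $c$, and hence at least $c+1$. So column
$c+1$ has exactly $r-1$ boxes, and $b$ goes in box $(r,c+1)$. The result has even rows,
and is a tableau because $b$ is its largest entry. For $\PrB$, exchange rows and
columns in this argument.
\end{proof}

We compare elements of $X$ in two ways. Write $u\prec^\rw_y v$ if $y(u)<y(v)$. Define
$\prec^\cl_y$ from $\prec^\rw_y$ by reversing the comparison between the two members of
each cycle, so that $u\prec_y^\cl v$ whenever $u<v=y(u)$. For the rest of this
subsection $\prec_y$ is either relation. We call $j$ a \emph{descent} of $y$ if
$j+1\prec_y j$.

Suppose $X$ contains $A:=\{i-1,i,i+1\}$. If $A$ contains a cycle of $y$, then the third
element of $A$ has its partner outside the interval $A$, so the two members of the cycle
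are adjacent in the total order $\prec^\rw_y$ on $A$. It follows that $\prec_y^\cl$ is
also a total order on $A$, in which they are again adjacent.

\begin{definition}\label{d-def}
List the elements of $A$ as $p\prec_y m\prec_y q$. If $m=i$ then set $d_i(y)=y$.
Otherwise the transposition $s=(p,q)$ is $s_{i-1}$ or $s_i$, and we set $d_i(y)=sys$.
\end{definition}

\begin{lemma}\label{transport-lem}
Suppose $s\in\{s_{i-1},s_i\}$ is not a cycle of $y$, and let $z=sys$. For $u,v\in A$
one has $u\prec_y v$ if and only if $s(u)\prec_z s(v)$.
\end{lemma}

\begin{proof}
Write $s=s_j$. This permutation preserves the order of every pair of integers except
$\{j,j+1\}$. We cannot have $\{y(u),y(v)\}=\{j,j+1\}$, since two elements of $A$ with
partners in $A$ must form a cycle. As $z(s(u))=s(y(u))$, the claim holds for
$\prec^\rw$. It follows for $\prec^\cl$ because $s$ carries the cycles of $y$ to those
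of $z$.
\end{proof}

In Definition~\ref{d-def} the elements $p$ and $q$ are not adjacent in $\prec_y$, so
they do not form a cycle. Thus if $m\neq i$ and $z=d_i(y)$, then
\begin{equation}\label{reverse-eq}
z\neq y\qquad\text{and}\qquad q\prec_z m\prec_z p .
\end{equation}
In particular, $d_i$ is an involution.

\subsection{Row Beissinger insertion}

In this subsection descents and $d_i$ refer to $\prec^\rw$. Beissinger
\cite[Thm.~3.1]{Beissinger} proved that $\PrB(y)=\PRS(y)=\QRS(y)$ for every matching
$y$ on $[N]$.

\begin{theorem}\label{row-thm}
On matchings of $[N]$, the map $\PrB$ is injective, preserves descents, and satisfies
$\PrB(d_i(y))=D_i(\PrB(y))$ for $1<i<N$.
\end{theorem}

\begin{proof}
The first two claims follow from Theorem~\ref{rs-thm}(a,b). If $m=i$, then both or
neither of $i-1$ and $i$ are descents, so $D_i$ fixes $\PrB(y)$. Otherwise let
$z=d_i(y)=sys$. In one-line notation, $ys$ differs from $y$ by a Knuth move in the
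positions $A$. By \eqref{reverse-eq}, the same is true of $zs$ and $z$. Since
$(zs)^{-1}=ys$, Theorem~\ref{rs-thm}(a,d) gives
$\PRS(z)=\PRS(zs)=\QRS(ys)=D_i(\QRS(y))$.
\end{proof}

\subsection{Column Beissinger insertion}

In this subsection $P=\PcB$, while $\prec_y$, descents, and $d_i$ refer to $\prec^\cl$.
By Lemma~\ref{domino-lem}, a cycle $(a,b)$ is inserted by Schensted inserting $a$ and
then \emph{appending $b$ to the row where the insertion stopped}. The map $P$ is
injective: the largest entry of $P(y)$ is $b$, and reversing the insertion from the box
to its left recovers $a$ and $P(y^-)$.

Suppose we declare the last few elements of $X$ to be \emph{large} and the others
\emph{small}, and we insert a cycle $(a,b)$ with $a$ small and $b$ large. In each row the
small entries come first, so the subtableau $U$ of small entries changes to
$U\leftarrow a$. Call the row $r$ in which $U$ gains a box the \emph{landing row} of $a$.
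The large entries then obey the following rule.
\begin{itemize}
\item[($*$)] If row $r$ has no large entry, then $b$ goes in row $r$. Otherwise the least
large entry of row $r$ is bumped to row $r+1$, the insertion continues among the large
entries only, and $b$ goes in the row where it stops.
\end{itemize}
For instance, insert two such cycles into a tableau with no large entries. The landing
rows determine the rows of the two large entries by
\begin{equation}\label{two-eq}
(r,t)\mapsto(r,t)\ \text{ if }r\neq t,\qquad\qquad (r,r)\mapsto(r+1,r+1).
\end{equation}

\begin{lemma}\label{order-lem}
Let $y$ be a matching on $X$ and let $u<v$ be consecutive elements of $X$. Then $u$
precedes $v$ in $\row(P(y))$ if and only if $u\prec_y v$. In particular, $P$ preserves
descents.
\end{lemma}

\begin{proof}
We use induction on $|X|$. Let $(a,b)$ be the last cycle of $y$.

Suppose $b>v$. By Theorem~\ref{rs-thm}(a,b), the letters $u$ and $v$ occur in the same
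order in $\row(P(y))$ as in $\row(P(y^-))\,a$. If $a\notin\{u,v\}$ we are done by
induction. Otherwise $a$ is the later of the two in this word, and is also the greater in
$\prec_y$, as its partner is $\max X$.

If $(a,b)=(u,v)$, then both letters are appended to the first row, and $u\prec_y v$.
In the remaining case the last two cycles inserted are $(a',u)$ and $(a,v)$. Declare
$u$ and $v$ large, and let $r$ and $t$ be the landing rows of $a'$ and $a$. By
\eqref{two-eq}, $v$ ends up in a lower row than $u$ exactly when $t>r$. By
Theorem~\ref{rs-thm}(b), this happens exactly when $a'>a$, that is, when $v\prec_y u$.
\end{proof}

\begin{theorem}\label{col-thm}
If $y$ is a matching on a set $X\supseteq A=\{i-1,i,i+1\}$, then $P(d_i(y))=D_i(P(y))$.
\end{theorem}

\begin{proof}
List $A$ as $p\prec_y m\prec_y q$. If $m=i$, then $D_i$ fixes $P(y)$ by
Lemma~\ref{order-lem}. So assume $m\ne i$, and put $s=(p,q)$ and $z=sys$. We use
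induction on $|X|$. Let $(a,b)$ be the last cycle of $y$.

\medskip\noindent
\emph{Case 1: $b>i+1$.} The last cycle of $z$ is $(s(a),b)$. We claim that
\begin{equation}\label{claim-eq}
\row(P(z^-))\,s(a)=D_i\bigl(\row(P(y^-))\,a\bigr).
\end{equation}
If $a\notin A$, then $z^-=d_i(y^-)$ and the claim holds by induction. If $a\in A$, then
$a=q$ because its partner is $\max X$. In this event $z^-$ is obtained from $y^-$ by
renaming $p$ as $q$, which preserves the order of all letters since $|p-q|=1$. So the left
side of \eqref{claim-eq} is the word $w=\row(P(y^-))\,q$ with $p$ and $q$ exchanged. Now
$p$ and $m$ are consecutive elements of $X\setminus\{q,b\}$, so Lemma~\ref{order-lem} shows
that the elements of $A$ occur in $w$ in the order $p,m,q$. Thus $D_i$ also exchanges $p$
and $q$ in $w$, which proves the claim.

By \eqref{claim-eq} and Theorem~\ref{rs-thm}(a,c), we have
$P(z^-)\leftarrow s(a)=D_i(P(y^-)\leftarrow a)$. These two insertions therefore produce the
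same shape. In both, $b$ is appended to the unique row of odd length, so $P(z)=D_i(P(y))$.

\medskip
In the other two cases $b=i+1$. Declare the elements of $A$ large, and let $U$ be the
tableau formed by inserting the cycles disjoint from $A$, which are the same for $y$ and
$z$. A tableau is determined by the set of entries in each of its rows. It is therefore
enough to show that the small entries of $P(y)$ and $P(z)$ agree, and that the two triples
of rows containing $i-1,i,i+1$ are exchanged by $D_i$.

\medskip\noindent
\emph{Case 2: $b=i+1$ and $A$ contains no cycle.} The last three cycles of $y$ are
$(a_1,i-1)$, $(a_2,i)$, $(a_3,i+1)$, and passing to $z$ applies a Knuth move to
$a_1a_2a_3$. Apply Theorem~\ref{rs-thm}(b,d) to the word $\row(U)\,a_1a_2a_3$. It shows
that the small entries of $P(y)$ and $P(z)$ agree, and that the two triples of landing rows
form a nontrivial orbit of dual equivalence. If the three landing rows are distinct, then
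no large entry is ever bumped, so these triples are also the rows of $i-1,i,i+1$ and we are
done. Otherwise the orbit is listed in \eqref{orbit-eq}. Applying \eqref{two-eq} and then
($*$) gives:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{landing rows}&\text{condition}&\text{rows of }i-1,\,i,\,i+1\\ \hline
(r,r,t)\ \text{ and }\ (r,t,r)& t>r+1&(r+1,\,r+1,\,t)\ \text{ and }\ (r+1,\,t,\,r+1)\\
(r,r,t)\ \text{ and }\ (r,t,r)& t=r+1&(r+2,\,r+1,\,r+2)\ \text{ and }\ (r+1,\,r+2,\,r+2)\\
(t,r,r)\ \text{ and }\ (r,t,r)& t<r&(t,\,r+1,\,r+1)\ \text{ and }\ (r+1,\,t,\,r+1)
\end{array}
\]
Each pair in the last column is again one of the orbits \eqref{orbit-eq}, as required.

\medskip\noindent
\emph{Case 3: $b=i+1$ and $A$ contains a cycle.} The third element of $A$ has a small
partner $e$, so that element is $p$ and the cycle is $(m,q)$ with $m<q$. As $m\neq i$, we
have $m=i-1$. Thus one of $y,z$ ends with the cycles $(i-1,i)$, $(e,i+1)$ and the other
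ends with $(e,i)$, $(i-1,i+1)$. For both, the small entries form $U\leftarrow e$. Let $t$
be the landing row of $e$. The rows of $i-1,i,i+1$ are respectively $(1,1,t)$ and $(1,t,1)$
if $t>1$, and $(2,1,2)$ and $(1,2,2)$ if $t=1$. These are the first two lines of the table
with $r=0$.
\end{proof}

\begin{example*}
Take $i=5$ and $y=(1,4)(3,5)(2,6)$, so that $z=d_5(y)=(3,4)(1,5)(2,6)$. The landing rows
are $(1,1,2)$ and $(1,2,1)$. As the second line of the table predicts,
\[
P(y)=\ytab{1&2\\3&5\\4&6}\qquad\text{and}\qquad P(z)=\ytab{1&2\\3&4\\5&6}=D_5(P(y)).
\]
\end{example*}

\begin{remark*}
The statement of \cite[Thm.~2.13]{MZ2} also allows involutions with fixed points. We do not
reprove that extension, which plays no part in the classification of molecules.
\end{remark*}

\section{Molecules in Gelfand $W$-graphs}\label{mol-sect}

\subsection{Iwahori--Hecke algebras and $W$-graphs}

Let $\cH$ be the $\ZZ[x,x^{-1}]$-algebra generated by $H_1,\dots,H_{n-1}$ subject to the
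braid relations of $S_n$ and $(H_j-x)(H_j+x^{-1})=0$. An \emph{$S_n$-graph} consists of a
set $V$, weights $\omega(y,z)\in\ZZ[x,x^{-1}]$ for $y,z\in V$, and subsets
$\tau(y)\subseteq[n-1]$, such that the free module with basis $\{Y_y:y\in V\}$ is an
$\cH$-module under
\begin{equation}\label{wgraph-eq}
H_jY_y=\begin{cases}
xY_y&\text{if }j\notin\tau(y),\\
-x^{-1}Y_y+\sum_{z\,:\,j\notin\tau(z)}\omega(y,z)Y_z&\text{if }j\in\tau(y).
\end{cases}
\end{equation}
There is an edge $y\to z$ when $\omega(y,z)\neq0$ and $\tau(y)\not\subseteq\tau(z)$. We
write $y\leftrightarrow z$, and speak of a \emph{bidirected edge}, if $y\to z$ and
$z\to y$. The \emph{molecules} are the connected components of the graph of bidirected edges.

\begin{remark*}
The condition on $\tau$ discards the weights that never appear in \eqref{wgraph-eq}. It is
built into the weights in \cite{MZ1}. The article \cite{MZ2} uses symmetric weights, as we
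do, and the condition is implicit in its description of bidirected edges; see
\cite[\S2.1]{Zhang}.
\end{remark*}

\subsection{Gelfand models}

Let $w\in S_n$ be an involution with fixed points $c_1<\dots<c_k$. Extend the $2$-cycles
of $w$ to a matching on $[2n]$ by pairing $c_1,\dots,c_k$ with $n+1,\dots,n+k$, in either
increasing or decreasing order, and adding the cycles $(n+k+1,n+k+2),\dots,(2n-1,2n)$. The
two choices give sets of matchings $\mathcal G^{\mathsf{asc}}_n$ and
$\mathcal G^{\mathsf{des}}_n$. We call $c_1,\dots,c_k$ the \emph{transfer points} of the
matching. From now on we work in either of two settings:
\[
\text{(row)}\quad V=\mathcal G^{\mathsf{asc}}_n,\ \ {\prec}={\prec^\rw},\ \ P=\PrB;
\qquad\qquad
\text{(column)}\quad V=\mathcal G^{\mathsf{des}}_n,\ \ {\prec}={\prec^\cl},\ \ P=\PcB .
\]
For $z\in V$, let $\tau(z)$ be the set of $j\in[n-1]$ that are not descents of $z$.

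Say that $j\in[n-1]$ is \emph{strict} for $z$ if $s_jzs_j\in V\setminus\{z\}$. Equivalently,
$z(j)\neq j+1$ and at most one of $j$ and $j+1$ is a transfer point. In this case conjugation
by $s_j$ exchanges the partners of $j$ and $j+1$, so $j$ belongs to exactly one of $\tau(z)$
and $\tau(s_jzs_j)$.

The next statement defines the graphs. We index the column graph by
$\mathcal G^{\mathsf{des}}_n$ as in \cite{MZ2}, while \cite{MZ1} uses the corresponding
elements of $\mathcal G^{\mathsf{asc}}_n$. Here $\ell$ counts inversions.

\begin{theorem}[{\cite[Thms.~1.7, 1.8, and 1.10]{MZ1}}]\label{def-thm}
The free $\ZZ[x,x^{-1}]$-module with basis $\{M_z:z\in V\}$ is an $\cH$-module under
\[
H_jM_z=\begin{cases}
M_{s_jzs_j}&\text{if $j$ is strict for $z$ and $j\in\tau(z)$},\\
M_{s_jzs_j}+(x-x^{-1})M_z&\text{if $j$ is strict for $z$ and $j\notin\tau(z)$},\\
-x^{-1}M_z&\text{if $j$ is not strict for $z$ and $j\in\tau(z)$},\\
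xM_z&\text{if $j$ is not strict for $z$ and $j\notin\tau(z)$}.
\end{cases}
\]
It has a unique additive involution with $\overline{xM}=x^{-1}\overline M$ and
$\overline{H_jM}=H_j^{-1}\overline M$ that fixes $M_z$ whenever $z$ has no strict descent.
This involution fixes a unique basis of the form
\[
\underline M_z=\sum_{y\in V}\m_{yz}M_y\ \in\ M_z+\sum_{\ell(y)<\ell(z)}x^{-1}\ZZ[x^{-1}]M_y .
\]
Let $\mu_{yz}$ be the coefficient of $x^{-1}$ in $\m_{yz}$ and set
$\omega(y,z)=\mu_{yz}+\mu_{zy}$. Then $(V,\omega,\tau)$ is an $S_n$-graph, and
\eqref{wgraph-eq} holds with $Y_z=\underline M_z$.
\end{theorem}

This $S_n$-graph is $\Gamma^\rw$ in the row setting and $\Gamma^\cl$ in the column setting.

\subsection{Bidirected edges}

The following lemma is a standard argument from \cite{KL}; for these modules, compare
\cite[Cors.~3.14 and 3.17]{MZ1}.

\begin{lemma}\label{mu-lem}
Let $y,z\in V$ and $j\in\tau(y)\setminus\tau(z)$. Then $\mu_{yz}=1$ if $z=s_jys_j$, and
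otherwise $\mu_{yz}=0$.
\end{lemma}

\begin{proof}
By \eqref{wgraph-eq} we have $H_j\underline M_z=x\underline M_z$. Compare the coefficients of
$M_y$. If $j$ is not strict for $y$, then $z\neq s_jys_j$ and $-x^{-1}\m_{yz}=x\m_{yz}$, so
$\m_{yz}=0$. If $j$ is strict for $y$, then $\m_{s_jys_j,z}=x\m_{yz}$, and the claim follows
by taking constant terms.
\end{proof}

\begin{proposition}\label{edge-prop}
The operators $d_i$ with $1<i<n$ preserve $V$. Distinct vertices $y,z\in V$ have
$y\leftrightarrow z$ if and only if $z=d_i(y)$ for some $1<i<n$.
\end{proposition}

\begin{proof}
If $\tau(y)$ and $\tau(z)$ are incomparable, then Lemma~\ref{mu-lem} applies to both
$\mu_{yz}$ and $\mu_{zy}$. Hence $y\leftrightarrow z$ if and only if these sets are
incomparable and $z=s_jys_j$ for some $j\in[n-1]$.

Let $y\in V$ and suppose $z=d_i(y)\neq y$, with $p,m,q$ as in Definition~\ref{d-def}. If $p$
and $q$ were both transfer points, then $m$ would be one too, and $y$ would be monotone on
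$A$, forcing $m=i$. So at most one of them is, and $z\in V$. Exactly one of $i-1$ and $i$ is a
descent of $y$, and by \eqref{reverse-eq} only the other is a descent of $z$. Therefore
$y\leftrightarrow z$.

Conversely, suppose $y\leftrightarrow z$ and $z=s_jys_j$. As each $d_i$ is an involution, we
may assume that $j\in\tau(y)\setminus\tau(z)$, so that $y(j)<y(j+1)$. Choose
$h\in\tau(z)\setminus\tau(y)$. If $|h-j|>1$, then $z(h)=s_j(y(h))$ and $z(h+1)=s_j(y(h+1))$.
So $h$ can be a descent of $y$ but not of $z$ only if $y(h)=j+1$ and $y(h+1)=j$, which
contradicts $y(j)<y(j+1)$. Hence $\{h,j\}=\{i-1,i\}$ for some $1<i<n$. Let $u$ be the element
of $A\setminus\{j,j+1\}$, so that $\{h,h+1\}=\{u,i\}$. The orders $\prec_y$ and $\prec_z$
disagree on this pair. By Lemma~\ref{transport-lem}, this means that $u$ lies between $i$ and
$s_j(i)$ in the order $\prec_y$. Thus $m=u$ and $z=d_i(y)$.
\end{proof}

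\subsection{Gelfand molecules}

For $z\in V$, let $\hat P(z)$ be the standard tableau obtained from $P(z)$ by deleting the
entries greater than $n$.

\begin{lemma}\label{bij-lem}
The map $\hat P$ is a bijection from $V$ to the set of standard tableaux with $n$ boxes.
\end{lemma}

\begin{proof}
Both sets are in bijection with the involutions in $S_n$, so it is enough to recover $z$ from
$\hat P(z)$. Suppose $z$ has $k$ transfer points and let $z'$ be its restriction to $[n+k]$.
Inserting the remaining cycles bumps nothing, so $\hat P(z)$ is also obtained from $P(z')$ by
deleting $n+1,\dots,n+k$.

In the column setting, $n+1,\dots,n+k-1$ are descents of $z'$, and hence of $P(z')$ by
Lemma~\ref{order-lem}. So $n+1,\dots,n+k$ lie in distinct rows, in order from top to bottom.
Since $P(z')$ has even rows, these are exactly the odd rows of $\hat P(z)$. In the row setting,
none of $n+1,\dots,n+k-1$ is a descent, so by Theorem~\ref{row-thm} the entries
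$n+1,\dots,n+k$ lie in distinct columns, in order from left to right. Since $P(z')$ has even
columns, these are exactly the odd columns of $\hat P(z)$. Either way $\hat P(z)$ determines
$k$ and $P(z')$. As $P$ is injective, it determines $z'$ and therefore $z$.
\end{proof}

\begin{theorem}\label{main-thm}
Let $y$ and $z$ be distinct vertices of $\Gamma^\rw$, or of $\Gamma^\cl$. Then
$y\leftrightarrow z$ if and only if $\hat P(z)=D_i(\hat P(y))$ for some $1<i<n$. Consequently
$y$ and $z$ lie in the same molecule if and only if $\hat P(y)$ and $\hat P(z)$ have the same
shape.
\end{theorem}

\begin{proof}
For $1<i<n$, deleting the entries greater than $n$ commutes with $D_i$. So
Theorems~\ref{row-thm} and \ref{col-thm} give $\hat P(d_i(y))=D_i(\hat P(y))$. By
Proposition~\ref{edge-prop} and Lemma~\ref{bij-lem}, the map $\hat P$ is therefore an
isomorphism from the graph of bidirected edges to the graph on standard tableaux with $n$ boxes
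that joins $T$ to each $D_i(T)\neq T$. By Theorem~\ref{rs-thm}(e), the components of the latter
graph are the sets of tableaux of a fixed shape.
\end{proof}

\end{document}
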